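\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newenvironment{reminder}[1]{\smallskip\noindent{\bf Reminder of #1. }\em}{\smallskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\def\F{{\mathbb F}}
\def\eps{{\varepsilon}}
\def\cP{{\mathcal P}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}

\title{Fully Robust Non-Interactive Protocols for Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can $n$ voters reveal the outcome of a vote with one short message each, and keep everything else secret from every coalition? In non-interactive secure multiparty computation, the parties hold correlated randomness and each sends a single message to an evaluator. A coalition that includes the evaluator can always try out other inputs of its own. A protocol is \emph{fully robust} if no coalition learns anything beyond the results of these trials. For symmetric Boolean functions, polynomial communication was known against coalitions of constant size [Beimel et al.\ 2014], but the best fully robust protocol had quasi-polynomial communication [Benhamouda, Krawczyk and Rabin 2017].

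We give a fully robust protocol with polynomial communication for every symmetric Boolean function. It has perfect correctness and perfect security, it hides the function as well as the inputs, and each party sends $O(n^5\log n)$ bits. If an error of $2^{-\lambda}$ is allowed, $n^2\cdot(\lambda+\log n)^{O(1)}$ bits suffice. The perfect protocol extends to larger alphabets, and to functions that are symmetric within blocks of parties.

In outline, the construction resembles Chapman and Williams's depth-three circuits for symmetric functions: sum over mutually exclusive guesses of the counts, check each guess with several weak tests, and multiply the tests out into one linear object.
\end{abstract}

\section{Introduction}

We consider secure computation with as little interaction as possible. A dealer hands correlated random strings to $n$ parties before their inputs are known. Later each party sends one message to an evaluator, who announces $f(x_1,\ldots,x_n)$. If a set $T$ of parties colludes with the evaluator, it can recompute its own messages for any inputs it likes and decode again. So it necessarily learns the \emph{residual function}, which is $f$ with the honest inputs fixed. A protocol is \emph{fully robust} if, for every $T$, nothing else is revealed, even to a computationally unbounded coalition. This model, called non-interactive secure multiparty computation (NIMPC), is due to Beimel, Gabizon, Ishai, Kushilevitz, Meldgaard and Paskin-Cherniavsky~\cite{BGIKMP}. The case $T=\emptyset$ is the model of private simultaneous messages~\cite{FKN}.

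Symmetric functions are a basic test for the model. Take MAJORITY. A coalition that is able to swing the vote may learn the honest tally, but any other coalition must learn only the winner. Adding up the votes under random masks is cheap, but it always reveals the tally.

Beimel et al.\ gave a fully robust protocol for every function with exponential communication. For symmetric functions they achieved communication $n^{O(\tau)}$ against coalitions of size at most $\tau$. Benhamouda, Krawczyk and Rabin~\cite{BKR} obtained full robustness with quasi-polynomial communication $n^{O(\log n)}$. Eriguchi, Ohara, Yamada and Nuida~\cite{EOYN} improved on this for $\tau=o(\log n)$. Without coalitions, progress has been rapid~\cite{ES,BCPP}, and total communication $n^{1+o(1)}$ is now known~\cite{QPSM}. These works leave open whether symmetric functions have fully robust protocols of polynomial size.

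\paragraph{Polynomial Communication.} We show that they do. As in~\cite{BGIKMP}, our protocols also hide which function of the class is being computed, apart from what the residual function shows.

\begin{theorem}\label{thm:main}
The symmetric Boolean functions on $n$ bits have a perfect, fully robust protocol in which each party sends $O(n^5\log n)$ bits.
\end{theorem}

The dealer, the decoder and the simulator all run in expected polynomial time. Outputs of several bits can be handled one bit at a time. The theorem also covers votes in which each party gives a score.

\begin{corollary}\label{cor:scores}
The Boolean functions of the form $g(x_1+\cdots+x_n)$, with integers $x_i\in\{0,\ldots,B\}$, have a perfect, fully robust protocol with messages of $(nB)^{O(1)}$ bits.
\end{corollary}

\paragraph{Circuits and Protocols.} Our protocol resembles the depth-three $\mathrm{MOD}_m$ circuit of Chapman and Williams~\cite{CW}. That circuit's output gate sums over guesses for the weights of blocks of variables, and at most one guess is right. A guess is checked by tests modulo several primes, none of which is conclusive alone. The resulting conjunctions are not left as gates. They are merged or multiplied out into linear combinations, which is what keeps the depth at three.

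Our protocol has a similar outline but different tests. Congruences do not resist large coalitions: $p$ parties can satisfy any congruence modulo $p$, and they can use different inputs in different tests. So we check the guess $|x|=w$ with two inequalities, ``at most $w$ ones'' and ``at most $n-w$ zeros.'' A coalition that can satisfy each of these can satisfy both at once.

Multiplying out serves a different purpose here. If the inequalities were tested separately, a coalition would see for how many guesses each one holds, and that would give away the tally. We test each inequality by asking whether a space of polynomials is nonzero, and we take the tensor product of the two spaces. The product vanishes when either factor does, and then it keeps no trace of the other factor. For a guess that is out of its reach, the coalition sees only random linearly independent vectors.

The other ingredients are known. Running one instance per guess in a secret order is from~\cite{BGIKMP}. Hiding senders behind masks with a fixed sum goes back to Chaum~\cite{Chaum}. Randomizing a matrix so that only its linear dependencies survive is in the spirit of Ishai and Kushilevitz~\cite{IK}, and bivariate polynomials are a standard tool in secret sharing~\cite{BGW}.

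\paragraph{Blocks and Larger Alphabets.} As in~\cite{CW}, one can guess many counts at once, at a cost that multiplies over the counts.

\begin{theorem}\label{thm:blocks}
Divide $n$ parties into nonempty blocks of sizes $n_1,\ldots,n_t$, and let inputs come from an alphabet of size $d\ge2$. The Boolean functions that are invariant under permutations inside each block have a perfect, fully robust protocol in which each party sends
\[O\Big(t^2d^4\log(dn)\prod_{u=1}^t(n_u+1)^{3d-1}\Big)\]
bits.
\end{theorem}

In particular, symmetric functions over any fixed alphabet have polynomial-size protocols.

\paragraph{Shorter Messages With Small Error.} The tensor product is the expensive part of Theorem~\ref{thm:main}. If a small error is allowed, we need it only on a small random sample.

\begin{theorem}\label{thm:stat}
For every $\lambda\ge1$, the symmetric Boolean functions on $n$ bits have a fully robust protocol with error $2^{-\lambda}$ in which each party sends $O(n^2(\lambda+\log n)^8)$ bits.
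\end{theorem}

\paragraph{How much room is left?} We do not claim that the exponents $5$ and $2$ are optimal. However, the exponent in Theorem~\ref{thm:blocks} has the right order of growth in $d$ and in $t$, for protocols that hide the function. This follows from a standard counting argument (compare~\cite{YO}), given in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
Every perfect protocol for the class in Theorem~\ref{thm:blocks} has a message of at least $n^{d/2-2}$ bits when $t=1$ and $d\le\sqrt n$. It has a message of at least $(n/t+1)^{t/2-2}$ bits when $d=2$ and there are $t\ge4$ blocks of equal size.
\end{proposition}

\section{Preliminaries}

\paragraph{Notation.} We write $[N]=\{1,\ldots,N\}$, and $|x|$ for the number of ones in a binary string $x$. The input alphabet $\Sigma$ is $\{0,1\}$ unless we say otherwise. All fields $\F$ are finite of characteristic two, and their elements are written as bit strings. Bit strings are added coordinatewise modulo $2$.

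A \emph{table} on $N$ \emph{slots} is a random array $K=(K_{s,b})_{s\in[N],\,b\in\Sigma}$ of bit strings. Every entry of slot $s$ has a fixed length $L_s$, and the \emph{size} of the table is $\sum_sL_s$. For $S\subseteq[N]$ and $y\in\Sigma^{[N]\setminus S}$, the \emph{view} $K[S,y]$ lists all entries of the slots in $S$, together with the single entry $K_{s,y_s}$ of each slot $s\notin S$. The string $y$ itself is not part of the view.

\paragraph{The model.} A \emph{protocol} for a class of functions on $\Sigma^n$ assigns to each function $f$ a table $K^f$ on $n$ slots. Party $i$ receives the entries of slot $i$ from the dealer, and on input $x_i$ it sends $K^f_{i,x_i}$. The lengths and the decoder do not depend on $f$. The protocol is \emph{fully robust with error $\eps$} if the following hold.
\begin{itemize}
\item For every $f$ and $x$, the decoder maps $K^f[\emptyset,x]$ to $f(x)$ with probability at least $1-\eps$.
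\item For every $T\subseteq[n]$ there is a simulator such that, for every $f$ and every input $x_H$ of the honest parties $H=[n]\setminus T$, the simulator's output is within statistical distance $\eps$ of $K^f[T,x_H]$. The simulator has only oracle access to the residual function $x_T\mapsto f(x_T,x_H)$.
\end{itemize}
The protocol is \emph{perfect} if $\eps=0$. This is the definition of~\cite{BGIKMP}, with each party's randomness taken to be the list of its $|\Sigma|$ possible messages.

\paragraph{Tools.} Our first tool adds dummy parties and makes all honest and dummy parties anonymous. Let $K$ be a table on $N$ slots and let $C$ be a multiset of $N-\tau$ symbols. Choose a uniform set $S$ of $\tau$ slots and a uniform arrangement $y$ of $C$ on the other slots, independently of $K$. We call the distribution of $(S,K[S,y])$ the \emph{shuffled view} $V(K,\tau,C)$. For binary inputs we write $V(K,\tau,c)$, where $c$ is the number of ones in $C$.

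\begin{lemma}\label{lem:shuffle}
Let $K$ be a table of size $L$ on $N\ge n$ slots, and let $p\in\Sigma^{N-n}$ be a list of dummy inputs. There is a table $K'$ on $n$ slots, with entries of $L$ bits, that has the following properties.
\begin{enumerate}
\item[(a)] For every $x$, the sum $\sum_iK'_{i,x_i}$ equals $K[\emptyset,y]$, where $y$ is a uniform rearrangement of $(x,p)$, independent of $K$.
\item[(b)] For every $T\subseteq[n]$ and every $x_H$, the view $K'[T,x_H]$ is distributed as $A_T(V(K,|T|,C))$, where $C$ is the multiset of symbols in $(x_H,p)$. The randomized map $A_T$ depends only on $T$, $n$ and the lengths $L_s$.
\end{enumerate}
Suppose also that the parties, dummies and slots are divided into blocks, and each block has as many slots as it has parties and dummies together. Then the lemma holds with all rearrangements, and the choice of $S$, made inside the blocks.
\end{lemma}

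\begin{proof}
Choose a uniform bijection $\pi$ from the parties and dummies to the slots, preserving blocks if there are any. Let $E_{s,b}$ be the $L$-bit string that has $K_{s,b}$ in the position of slot $s$ and zeros elsewhere. Choose $Z_1,\ldots,Z_n\in\{0,1\}^L$ uniformly subject to
\[\sum_{i=1}^nZ_i=\sum_{\text{dummies }k}E_{\pi(k),p_k},\]
and put $K'_{i,b}=Z_i+E_{\pi(i),b}$. Part (a) is immediate.

For (b), let $S=\pi(T)$, and let $y_s$ be the input of the honest party or dummy placed in slot $s\notin S$. Then $(S,K[S,y])$ is distributed as the shuffled view. Conditioned on $S$, $y$ and $K$, the restriction of $\pi$ to $T$ is a uniform (block-preserving) bijection onto $S$. Conditioned on $\pi$ and $K$, the $n$ strings $Z_i$ for $i\in T$ and $K'_{i,x_i}$ for $i\in H$ are uniform subject to having sum $\sum_{s\notin S}E_{s,y_s}$. This sum can be read from $K[S,y]$. So $A_T$ samples the bijection and these $n$ strings, and it forms $K'_{i,b}=Z_i+E_{\pi(i),b}$ for $i\in T$.
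\end{proof}

The second tool concerns random matrices with a prescribed kernel.

\begin{lemma}\label{lem:matrix}
Let $W$ be a subspace of $\F^R$, let $M$ be a uniform $R\times R$ matrix with kernel exactly $W$, and let $J\subseteq[R]$. The columns of $M$ indexed by $J$ are linearly dependent if and only if $W$ contains a nonzero vector supported in $J$. If there is no such vector, these columns are uniform among all linearly independent $|J|$-tuples in $\F^R$.
\end{lemma}

\begin{proof}
The first statement is the definition of the kernel. For the second, left multiplication by an invertible matrix preserves the distribution of $M$, and invertible matrices act transitively on independent $|J|$-tuples.
\end{proof}

To sample $M$, multiply any fixed matrix with kernel $W$ on the left by a uniform invertible matrix. Section~\ref{sec:stat} uses two more standard facts.

\begin{lemma}[\cite{Shamir}]\label{lem:shamir}
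Let $P$ be a uniform polynomial over $\F$ of degree less than $k$ with a given constant term. Its values at any $k-1$ or fewer distinct nonzero points are uniform and independent.
\end{lemma}

\begin{lemma}[\cite{Hoeffding}]\label{lem:hoeffding}
Let $U$ be a uniform subset of $[N]$ of size $\rho N$, let $m\le N$, and let $\delta>0$. Each of the events $|U\cap[m]|\ge(\rho+\delta)m$ and $|U\cap[m]|\le(\rho-\delta)m$ has probability at most $e^{-2\delta^2m}$.
\end{lemma}

\section{Perfect Protocols for Symmetric Functions}

In this section we prove the main theorem and then extend it to blocks and larger alphabets.

\begin{reminder}{Theorem~\ref{thm:main}}
The symmetric Boolean functions on $n$ bits have a perfect, fully robust protocol in which each party sends $O(n^5\log n)$ bits.
\end{reminder}

We first treat a single guess: that $2n$ slots hold exactly $n$ ones. The test comes in a live version $K^1$ and a dead version $K^0$. They look the same to any coalition that cannot reach weight $n$.

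\begin{theorem}\label{thm:test}
For every $n\ge1$ there are tables $K^0,K^1$ on $2n$ slots, with the same lengths and size $O(n^4\log n)$, and a procedure $\mathrm{Test}$, such that for $\beta\in\{0,1\}$:
\begin{enumerate}
\item[(i)] For $y\in\{0,1\}^{2n}$, we have $\mathrm{Test}(K^\beta[\emptyset,y])=1$ if $\beta=1$ and $|y|=n$, and the result is $0$ otherwise.
\item[(ii)] For every set $S$ of slots there is a distribution $\cD_S$ such that $K^\beta[S,y]$ has distribution $\cD_S$ whenever $\beta=0$, or $y$ has more than $n$ zeros, or $y$ has more than $n$ ones.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\F$ with $2n\le|\F|<4n$, and fix distinct points $a_1,\ldots,a_{2n}\in\F$. Let $\cP$ be the space of polynomials $P(X_0,X_1)$ of degree at most $n$ in each variable. For each slot $s$ and bit $b$, substituting $X_b=a_s$ in $P$ leaves a polynomial in one variable. We call its $n+1$ coefficients the \emph{group} $(s,b)$. Listing all groups defines a linear map
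\[\iota:\cP\to\F^R,\qquad R=4n(n+1).\]
The group $(s,b)$ of $\iota(P)$ is zero exactly when $X_b-a_s$ divides $P$. A nonzero $P\in\cP$ has at most $n$ factors of the form $X_0-a_s$, so $\iota$ is injective.

Let $M^1$ be a uniform $R\times R$ matrix with kernel $\iota(\cP)$, and let $M^0$ be a uniform invertible $R\times R$ matrix. Their columns are divided into groups in the same way as the coordinates of $\F^R$. Define
\[K^\beta_{s,b}=\text{the $n+1$ columns of $M^\beta$ in the group }(s,1-b).\]
The size is $2n(n+1)R$ field elements, which is $O(n^4\log n)$ bits.

The view $K^\beta[S,y]$ shows every column of $M^\beta$ except those in the groups $(s,y_s)$ with $s\notin S$. For $\beta=0$, the visible columns are always independent. For $\beta=1$, they are dependent if and only if some nonzero $P\in\cP$ vanishes on all the missing groups. This says that $P$ is divisible by
\begin{equation}\label{eq:product}
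\prod_{s\notin S,\ y_s=0}(X_0-a_s)\ \cdot\prod_{s\notin S,\ y_s=1}(X_1-a_s).
\end{equation}
Such a $P$ exists if and only if the product \eqref{eq:product} itself lies in $\cP$. That happens exactly when $y$ has at most $n$ zeros and at most $n$ ones.

Let $\mathrm{Test}$ output $1$ when the visible columns are dependent. If $S=\emptyset$, then $y$ has length $2n$, and the two inequalities together say that $|y|=n$. This proves (i).

In each case of (ii) the visible columns are independent. By Lemma~\ref{lem:matrix} they form a uniform independent tuple. There are $2(n+1)$ of them in each slot of $S$ and $n+1$ in each other slot, whatever $y$ is. So the distribution of the view depends only on $S$.
\end{proof}

Part (ii) does not protect $y$ when the coalition can reach weight $n$. In that case, Lemma~\ref{lem:shuffle} will ensure that only the weight of $y$ matters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
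Write $f(x)=g(|x|)$. For each guess $w\in\{0,\ldots,n\}$, the dealer applies Lemma~\ref{lem:shuffle} to the table $K^{g(w)}$, with a list $p_w$ of $n-w$ dummy ones and $w$ dummy zeros. Call the resulting table \emph{instance} $w$. The $n+1$ instances use independent randomness. The dealer concatenates them in a uniformly random order, the same for all parties, and does not label them. Each message has $(n+1)\cdot O(n^4\log n)$ bits.

\emph{Correctness.} The evaluator adds up the messages. By Lemma~\ref{lem:shuffle}(a), this gives for each instance $w$ the view $K^{g(w)}[\emptyset,y]$, for some $y$ of weight $|x|+n-w$. The evaluator runs $\mathrm{Test}$ on every instance and outputs the sum of the results. By Theorem~\ref{thm:test}(i), instance $w$ contributes $g(w)$ if $w=|x|$, and $0$ otherwise. So the output is $f(x)$.

\emph{Robustness.} Fix $T$ and $x_H$, and put $\tau=|T|$ and $v=|x_H|$. In instance $w$, the honest parties and the dummies together hold
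\[v+n-w\ \text{ ones}\qquad\text{and}\qquad n-\tau-v+w\ \text{ zeros}.\]
Both numbers are at most $n$ if and only if $v\le w\le v+\tau$. All $\tau+1$ such values of $w$ are among the guesses, since $v+\tau\le n$.

Let $\cN$ be the distribution obtained by choosing a uniform set $S$ of $\tau$ slots and appending a sample of $\cD_S$. By Lemma~\ref{lem:shuffle}(b) and Theorem~\ref{thm:test}(ii), the coalition's view consists of the following independent parts, in a uniformly random order:
\begin{itemize}
\item for each $j=0,\ldots,\tau$, a sample of $A_T\big(V(K^{g(v+j)},\tau,n-j)\big)$, coming from instance $w=v+j$;
\item $n-\tau$ samples of $A_T(\cN)$, coming from the other instances.
\end{itemize}
This description depends on $f$ and $x_H$ only through the bits $g(v),\ldots,g(v+\tau)$. The simulator obtains $g(v+j)$ by querying the residual function on any input of weight $j$. It then samples the view exactly.
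\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scores}]
Run Theorem~\ref{thm:main} on $nB$ bits. Party $i$ plays $B$ of the Boolean parties and gives them the inputs $1^{x_i}0^{B-x_i}$. The view of $T$ is a function of the view of the $B|T|$ Boolean parties that it plays. If the honest inputs have sum $v$, the Boolean simulator needs only the values $g(v+j)$ for $0\le j\le B|T|$. Every such $j$ is a possible sum of the inputs of $T$, so the residual function supplies them.
\end{proof}

\subsection{Blocks and Larger Alphabets}

The general construction has one variable for each count that is guessed.

\begin{reminder}{Theorem~\ref{thm:blocks}}
For blocks of sizes $n_1,\ldots,n_t$ and an alphabet of size $d$, the functions invariant under permutations inside each block have a perfect, fully robust protocol with messages of $O\big(t^2d^4\log(dn)\prod_u(n_u+1)^{3d-1}\big)$ bits.
\end{reminder}

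\begin{proof}
The \emph{profile} of an input is the array $h=(h_{u,b})$, where $h_{u,b}$ counts the parties of block $u$ that hold the symbol $b$. Each function in the class has the form $g(h)$. The number of profiles is
\[Q=\prod_u\binom{n_u+d-1}{d-1}\le\prod_u(n_u+1)^{d-1}.\]

\emph{The test.} Give block $u$ exactly $dn_u$ slots. Take $\F$ with $dn\le|\F|<2dn$, and assign distinct points $a_s\in\F$ to the slots. Let $\cP$ be the space of polynomials in the $td$ variables $X_{u,b}$ that have degree at most $n_u$ in each $X_{u,b}$. Its dimension is $D=\prod_u(n_u+1)^d$. For a slot $s$ of block $u$, let the group $(s,b)$ list the $D/(n_u+1)$ coefficients that remain after substituting $X_{u,b}=a_s$. Listing all groups gives a linear map $\iota:\cP\to\F^R$ with $R\le td^2D$. It is injective because $dn_u>n_u$.

Choose $M^0$ and $M^1$ as in Theorem~\ref{thm:test}. Let $K^\beta_{s,b}$ list the columns of $M^\beta$ in the $d-1$ groups $(s,b')$ with $b'\ne b$. The size of this table is at most $R^2$ field elements.

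The columns missing from $K^\beta[S,y]$ are again those in the groups $(s,y_s)$ with $s\notin S$. The divisibility argument of \eqref{eq:product} shows that the distinct visible columns are dependent if and only if $\beta=1$ and
\begin{equation}\label{eq:reach}
\text{for all $u$ and $b$, at most $n_u$ slots $s\notin S$ of block $u$ have }y_s=b.
\end{equation}
For $S=\emptyset$, condition \eqref{eq:reach} says that every one of these counts equals $n_u$.

If the distinct visible columns are independent, they form a uniform independent tuple. A slot in $S$ shows all $d$ of its groups, in a pattern that does not depend on $y$. Any other slot shows $d-1$ groups of equal size. So in this case the distribution of the view depends only on $S$.

\emph{The protocol.} For each profile $h$, apply the block version of Lemma~\ref{lem:shuffle} to $K^{g(h)}$. Use $n_u-h_{u,b}$ dummies with symbol $b$ in block $u$, which makes $(d-1)n_u$ dummies in that block. Concatenate the $Q$ independent instances in a uniformly random order. On input $x$, all counts in instance $h$ equal $n_u$ exactly when $h$ is the profile of $x$. So the evaluator recovers $f(x)$ as before. A message has at most $QR^2$ field elements, which gives the stated bound.

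\emph{Robustness.} Let $v$ be the profile of the honest inputs. In instance $h$, the honest parties and dummies have counts $v_{u,b}+n_u-h_{u,b}$. So \eqref{eq:reach} holds if and only if $j=h-v$ is nonnegative. The nonnegative arrays $j$ that arise are exactly the profiles of the possible inputs of $T$, and each arises once.

For such a $j$, the counts are $n_u-j_{u,b}$. Hence the shuffled view of that instance depends only on $T$, $j$ and $g(v+j)$, and the last of these is a value of the residual function. All other instances have one common distribution. Both this distribution and the number of these instances depend only on $T$. The simulator samples all the instances and outputs them in random order.
\end{proof}

\section{Shorter Messages With Small Error}\label{sec:stat}

\begin{reminder}{Theorem~\ref{thm:stat}}
For every $\lambda\ge1$, the symmetric Boolean functions on $n$ bits have a fully robust protocol with error $2^{-\lambda}$ in which each party sends $O(n^2(\lambda+\log n)^8)$ bits.
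\end{reminder}

Suppose we checked the two inequalities separately, using Shamir's secret sharing. An instance would then reveal the difference between its guess and the honest tally. That would be harmless if the guesses ran over all the integers, because the set of differences would always be the same. The leak comes from the two ends of the list of guesses.

We will therefore use a long list, and hide only the instances near its ends. These have weights far from balanced, which a small sample can detect. Treating nearby weights algebraically and distant weights by sampling follows the circuits of~\cite{OSS} and resembles~\cite[Section~4]{CW}. Using an NIMPC protocol to release a secret string is an idea from~\cite{BKR}.

Put $N=16n$ and $m=\lceil32(\lambda+\ln(2n))\rceil$. If $m>N$, then Theorem~\ref{thm:main} already gives the bound, so assume $m\le N$. Take $\F$ with $N<|\F|\le2N$, fix distinct nonzero points $a_1,\ldots,a_N\in\F$, and let $\ell=1+\log_2|\F|$. For $\beta\in\{0,1\}$, define a table $Y^\beta$ on $N$ slots as follows.
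\begin{enumerate}
\item Choose polynomials $P_0,P_1$ of degree less than $8n$, uniformly subject to $P_0(0)+P_1(0)=\beta$. Let $I_{s,b}$ be the $\ell$-bit string $(b,P_b(a_s))$.
\item Independently, choose uniform pads $z_1,\ldots,z_N\in\{0,1\}^\ell$. For $r\in\{0,1\}^m$, define
\[\gamma_z(r)=\begin{cases}(1,z_1,\ldots,z_N)&\text{if }m/4\le|r|\le3m/4,\\ (0,\ldots,0)&\text{otherwise.}\end{cases}\]
Each output bit of $\gamma_z$ is a symmetric function of $r$. Let $G$ be the table on $m$ slots formed by independent copies of the protocol of Theorem~\ref{thm:main}, one for each output bit.
\item Put $Y^\beta_{s,b}=(I_{s,b}+z_s,\ G_{s,b})$ for $s\le m$, and $Y^\beta_{s,b}=I_{s,b}+z_s$ for $s>m$.
\end{enumerate}
The size of $Y^\beta$ is $N\ell+m(1+N\ell)\cdot O(m^5\log m)=O(nm^8)$.

\begin{lemma}\label{lem:nearfar}
Let $0\le\tau\le n$ and $0\le c\le N-\tau$.
\begin{enumerate}
\item[(a)] If $c<8n-\tau$ or $c>8n$, then $V(Y^0,\tau,c)=V(Y^1,\tau,c)$.
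\item[(b)] There is a distribution $\cN_\tau$, not depending on $c$ or $\beta$, such that $V(Y^\beta,\tau,c)$ is within statistical distance $e^{-m/32}$ of $\cN_\tau$ whenever $c<n$ or $c>15n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix $S$ and $y$. The view involves $c+\tau$ values of $P_1$ and $N-c$ values of $P_0$, and it depends on $\beta$ in no other way. One of these two numbers is less than $8n$. By Lemma~\ref{lem:shamir}, the visible values of that polynomial are uniform and independent of the other polynomial. The other polynomial on its own is uniform for both values of $\beta$. So the distribution of the view does not depend on $\beta$.

For (b), define a set $U$ of slots. If $c<n$, let $U$ consist of $S$ and the slots with $y_s=1$. If $c>15n$, let $U$ consist of $S$ and the slots with $y_s=0$. In both cases $U$ is a uniform set of a fixed size less than $2n=N/8$. By Lemma~\ref{lem:hoeffding}, we have $|U\cap[m]|<m/4$ except with probability $e^{-m/32}$.

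Fix $S$ and $y$ for which this inequality holds. However the slots of $S\cap[m]$ are filled, the weight of the first $m$ slots lies outside $[m/4,3m/4]$. So the residual function of every output bit of $\gamma_z$ is identically zero. By Theorem~\ref{thm:main}, the visible part of $G$ then has a distribution that depends only on $S$. In particular, it is independent of $z$, $P_0$ and $P_1$.

Given that part of the view, the pads are still uniform. So the strings $I_{s,y_s}+z_s$ for $s\notin S$, and $I_{s,0}+z_s$ for $s\in S$, are uniform and independent of one another and of $P_0,P_1$. What remains of the view is determined by these strings and by
\[I_{s,0}+I_{s,1}=\big(1,(P_0+P_1)(a_s)\big),\qquad s\in S.\]
The polynomial $P_0+P_1$ is uniform subject to having constant term $\beta$, and $|S|<8n$. By Lemma~\ref{lem:shamir}, its values at these points are uniform and independent.

Thus the whole view has a distribution that depends only on $S$. Let $\cN_\tau$ consist of a uniform set $S$ of $\tau$ slots and a sample of that distribution. It can be coupled with $V(Y^\beta,\tau,c)$ so that the two agree whenever $|U\cap[m]|<m/4$.
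\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Write $f(x)=g(|x|)$, and set $g(w)=0$ for integers $w$ outside $[0,n]$. For each $k\in\{0,\ldots,15n\}$, apply Lemma~\ref{lem:shuffle} to $Y^{g(8n-k)}$, with $k$ dummy ones and $15n-k$ dummy zeros. Concatenate these independent instances in a uniformly random order. Each message has $O(n^2m^8)$ bits.

\emph{Correctness.} The evaluator adds up the messages and decodes $G$ in each instance. If the first output bit is $1$, it removes the pads and reads the string $y$. If moreover $|y|=8n$, it has $8n$ values of each of $P_0$ and $P_1$, and it outputs $P_0(0)+P_1(0)$. If no instance gives an output, it outputs $0$.

Only instance $k=8n-|x|$ has $|y|=8n$, and there $P_0(0)+P_1(0)=g(|x|)$. So an error requires the first $m$ bits of $y$ in that instance to have weight outside $[m/4,3m/4]$. By Lemma~\ref{lem:hoeffding}, this has probability at most $2e^{-m/8}\le2^{-\lambda}$.

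\emph{Robustness.} Put $\tau=|T|$ and $v=|x_H|$. In instance $k$, the honest parties and dummies hold $c=v+k$ ones. Since $0\le v\le n$, each $c\in\{n,\ldots,15n\}$ occurs in exactly one instance. The other $n$ instances have $c<n$ or $c>15n$. The simulator draws the following independent samples:
\begin{itemize}
\item for $c=8n-j$ with $0\le j\le\tau$, a sample of $V(Y^{g(v+j)},\tau,c)$, where $g(v+j)$ is read from the residual function;
\item for every other $c\in\{n,\ldots,15n\}$, a sample of $V(Y^0,\tau,c)$;
\item $n$ samples of $\cN_\tau$.
\end{itemize}
It applies $A_T$ to each sample and outputs the results in random order. Samples of the first kind are exact, because $8n-k=v+j$ for those instances. Samples of the second kind are exact by Lemma~\ref{lem:nearfar}(a). By Lemma~\ref{lem:nearfar}(b), the total statistical distance is at most $ne^{-m/32}\le2^{-\lambda}$.
\end{proof}

\section{Conclusion}

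Symmetric functions can be computed non-interactively with polynomial communication, however large the coalition. A step like the one that lets Chapman and Williams remove a layer of gates, multiplying out a conjunction, here removes the information that the separate tests would leak.

Two questions remain. The first is the true exponent: can the factor of $n$ spent on anonymity, or the factor of $n$ spent on guesses, be avoided? The second concerns functions of a weighted sum $\sum_i\alpha_ix_i$, with bits $x_i$ and polynomially bounded integer weights $\alpha_i$. Theorem~\ref{thm:blocks} gives polynomial communication when the number of distinct weights is constant. In general a coalition can reach a set of subset sums that is not an interval, and we do not know how to improve on the quasi-polynomial bound of~\cite{BKR}.

\appendix

\section{Proof of Proposition~\ref{prop:lower}}\label{app:lower}

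Let $Q$ be the number of profiles, so that the class has $2^Q$ functions. Suppose every message has at most $L$ bits. Then a complete table has at most $dnL$ bits. It determines $f$, because the decoder can be run on every input. Therefore $L\ge Q/(dn)$.

If $t=1$ and $d\le\sqrt n$, then
\[Q=\binom{n+d-1}{d-1}\ge\Big(\frac{n}{d-1}\Big)^{d-1}\ge n^{(d-1)/2}\qquad\text{and}\qquad dn\le n^{3/2}.\]
This gives $L\ge n^{d/2-2}$.

If $d=2$ and there are $t\ge4$ blocks of size $n/t$, then $Q=(n/t+1)^t$. We have $t\le2^{t/2}\le(n/t+1)^{t/2}$ and $2n/t\le(n/t+1)^2$. So $dn\le(n/t+1)^{t/2+2}$, which gives $L\ge(n/t+1)^{t/2-2}$. \qed

\end{document}
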